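\documentclass[reqno]{amsart}
\usepackage{amssymb,array}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gD}{\Delta}
\newcommand{\eps}{\epsilon}
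\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}
\parskip=3pt

\title[Characteristic cycles]{Characteristic cycles of highest weight Harish-Chandra modules of arbitrary infinitesimal character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E46, 14F10, 14M15}
\keywords{Harish-Chandra module, highest weight module, metaplectic group, characteristic cycle, Morse local system}

\begin{abstract}
One closed formula is shown to give the characteristic cycle of every irreducible highest weight Harish-Chandra module of every simple group of hermitian type, at any infinitesimal character. All multiplicities are one. The Morse local systems are determined as well.
\end{abstract}

\maketitle

\section*{Introduction}

The characteristic cycle of a Harish-Chandra module records both its support in the flag variety and its associated variety. It is known for only a few families of modules. This article determines it for all irreducible highest weight Harish-Chandra modules. The group is any simple Lie group of hermitian type, linear or not, and the infinitesimal character may be nonintegral or singular.

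For regular integral infinitesimal character the answer is known. Barchini and Zierau \cite{BZ} treated $Sp(2n,\R)$ by a recursion on $n$, and Zierau \cite{Z} treated the other groups case by case. The corresponding problem for intersection cohomology with constant coefficients on compact hermitian symmetric spaces is solved in \cite{BFL}, \cite{BF} and \cite{MS}. Integrality excludes, for example, every genuine highest weight representation of the metaplectic group. For arbitrary infinitesimal character the associated variety was found by Bai, Hunziker, Xie and Zierau \cite{BHXZ}. We know of no earlier closed formula for the characteristic cycle in that generality.

Our formula is Theorem \ref{thm:main}. To each possible support $Z_y$ is attached a set $R_z(y)$ of orthogonal noncompact roots, which depends on the module only through a number $z\in\C/\Z$. The conormal variety of $Z_y$ occurs in the characteristic cycle of a module with support $Z_w$ exactly when $w$ is obtained from $y$, modulo the compact Weyl group, by reflecting in some roots of $R_z(y)$. The multiplicity is then one, and the theorem gives the monodromy of the Morse local system. For the symplectic group this solves the recursion of \cite{BZ}, and shows that the metaplectic group obeys the same recursion with the parity of $n$ reversed. Modules that are not of highest weight are not treated.

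The method is uniform in the type. A normal slice to $Z_y$ is a vector space, on whose dual a Borel subgroup of $K$ has an open orbit. The Morse local system of a standard module is computed there from a single critical point. The Fourier transform shows that an irreducible module is determined by any one of its nonzero Morse local systems, and this decides which composition factor carries it. In principle the multiplicities could be written as alternating sums, using the integral results and the Kazhdan--Lusztig polynomials of the integral Weyl group. Neither is used here, so the integral results receive a new proof.

Several ingredients have precedents. Braden \cite{Br} used the Fourier transform on conical slices, and the monodromy of Morse local systems, to explain the reducible cycles of \cite{BF}. Multiplicity one for equivariant $\mathcal D$-modules on spherical vector spaces is due to L\H{o}rincz and Walther \cite[Cor.~3.19]{LW}; see also \cite{Ra} for symmetric matrices. Our key lemma combines Ginzburg's limit formula \cite{Gi} with the map $d\log f$ from the theory of prehomogeneous vector spaces \cite{Gy}. The sets $S(y)$ below are Panyushev's lower-canonical sets \cite{Pa}, and related sets of roots appear in \cite{ES}.

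Section 1 translates the problem into one about perverse sheaves. Section 2 contains the combinatorics of roots, and Section 3 the key lemma. Morse local systems of standard modules are computed in Section 4. Section 5 proves the main theorem and makes it explicit for the symplectic groups and for $\mathfrak{so}(2,2n-1)$.

\section{Preliminaries}

\subsection{Groups of hermitian type}
Let $G_\R$ be a simply connected simple Lie group of hermitian type, with complexified Lie algebra $\fg=\fp_-\oplus\fk\oplus\fp_+$. Let $G$ be the simply connected complex group with Lie algebra $\fg$, let $K\subset G$ be the connected subgroup with Lie algebra $\fk$, and put $P=K\exp(\fp_+)$. Fix a maximal torus $H\subset K$ and a Borel subgroup $B=HN\subset P$. The positive roots are $\gD^+=\gD_c^+\cup\gD(\fp_+)$, and the Weyl groups of $G$ and $K$ are $W$ and $W_c$. Root vectors $e_\gamma$ are chosen so that $e_\gamma$ and $e_{-\gamma}$ pair to $1$ under the Killing form. The root system $\gD$ is simply laced except for $\mathfrak{sp}(2n,\R)$ and $\mathfrak{so}(2,2n-1)$, $n\geq2$.

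Let $\zeta$ be the fundamental weight of the noncompact simple root. It is a character of $P$, and its stabilizer in $W$ is $W_c$. It has the same inner product with all $\gb\in\gD(\fp_+)$. The number $d_\gb:=\IP{\zeta}{\gb^\vee}$ is $2$ if $\gD$ has two root lengths and $\gb$ is short, and is $1$ otherwise. The sum of two roots of $\fp_+$ is never a root. Hence for distinct $\gb,\gamma\in\gD(\fp_+)$,
\begin{equation}\label{eq:ip}
(\gb,\gamma)\geq0,\quad\text{and}\quad \gb-\gamma\text{ is a root}\iff(\gb,\gamma)>0 .
\end{equation}

As in \cite{BZ}, put
$$\cW=\{w\in W: w^{-1}\gD_c^+\subset-\gD^+\}.$$
This set consists of the longest elements of the cosets $W_cw$. The $P$-orbits in the flag variety $\fB$ are the sets $Pw\cdot\fb$, $w\in\cW$. The closure of $Pw\cdot\fb$ is the Schubert variety $Z_w$, which is also the closure of a $K$-orbit. We write $T_w\subset T^*\fB$ for the closure of its conormal bundle.

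\subsection{Highest weight Harish-Chandra modules}\label{ss:hw}
Call $\gl\in\fh^*$ \emph{dominant} if $\IP{\gl}{\ga^\vee}$ is not a negative integer for any $\ga\in\gD^+$. The highest weight of an irreducible highest weight module $X$ can be written as $-w\gl-\rho$ with $\gl$ dominant and $w\in W$. Fix any such $\gl$. Let $\mathcal D_\gl$ be the corresponding sheaf of twisted differential operators on $\fB$, normalized so that $\mathcal D_\rho$ is untwisted.

We use the following standard facts (\cite{BB}, \cite{Ka}), which hold for singular $\gl$ too. There is a unique irreducible $\mathcal D_\gl$-module $\mathcal X$ whose module of global sections is $X$. It is the minimal extension of a regular connection of rank one on a Schubert cell $Bw\cdot\fb$, where $-w\gl-\rho$ is the highest weight of $X$. (For singular $\gl$, $w$ is the shortest element with this property.) We call $Z_w$ the support of $X$ and set $CC(X)=CC(\mathcal X)$. In the nonintegral case there are several choices of $\gl$, and $w$ depends on the choice. Our results hold for each of them.

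The module $X$ is a Harish-Chandra module for $G_\R$ when its highest weight is dominant and integral for $\gD_c^+$. In that case $\IP{\gl}{w^{-1}\ga^\vee}$ is a negative integer for all $\ga\in\gD_c^+$, so $w\in\cW$. Moreover
\begin{equation}\label{eq:z}
w\gl\equiv z\zeta\quad\text{modulo integral weights}
\end{equation}
for a unique $z\in\C/\Z$. We call $z$ the \emph{twist} of $X$ and put $t=e^{2\pi iz}$. The infinitesimal character is integral exactly when $z\in\Z$. Every pair $(w,z)$ occurs, as one sees by taking $\gl=zw^{-1}\zeta+m\rho$ with $m$ a large integer.

\subsection{Characteristic cycles}\label{ss:cc}
It is convenient to work on $G$, where all $\gl$ can be compared. Let $v_\zeta$ be a highest weight vector in the irreducible representation of highest weight $\zeta$. For $w\in\cW$ put $G_w=PwB$. Let $f_w(g)$ be the coordinate of $g^{-1}v_\zeta$ in the one-dimensional weight space of weight $w^{-1}\zeta$. If $g\in\overline{G_w}$, then $g^{-1}v_\zeta$ lies in the $B$-module generated by this weight space, whose other weights are all higher. This has three consequences.
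\begin{enumerate}
\item[(a)] $f_w(pgb)=\zeta(p)^{-1}\,(w^{-1}\zeta)(b)^{-1}f_w(g)$ for $p\in P$, $g\in\overline{G_w}$, $b\in B$.
\item[(b)] If $x\in\cW$, $x\neq w$ and $G_x\subset\overline{G_w}$, then $x^{-1}\zeta-w^{-1}\zeta$ is a nonzero sum of positive roots.
\item[(c)] $G_w=\overline{G_w}\cap\{f_w\neq0\}$.
\end{enumerate}

Fix $z$. For a nowhere vanishing function $f$, let $f^z$ denote the local system spanned by the branches of the $z$-th power of $f$. Let $\cM_w$ be the extension by zero of $f_w^z[\dim G_w]$ from $G_w$ to $G$. It is perverse by (c), and its simple quotient is the intersection cohomology sheaf $\cL_w$.

These sheaves lie in the category $\mathcal C_z$ of perverse sheaves $F$ on $G$ that are $N$-equivariant on the right and whose pull-back under the multiplication $P\times G\to G$ is $\zeta^{-z}\boxtimes F$. Since $P$ and $N$ are connected, $\mathcal C_z$ is closed under subquotients. The orbit map $P\times N\to G_x$ is surjective with connected fibers, so a local system on $G_x$ is determined by its pull-back. Therefore the simple objects of $\mathcal C_z$ are the $\cL_x$, $x\in\cW$.

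Let $X$ have support $Z_w$ and twist $z$. The pull-back of $\mathcal X$ to $G$ is an ordinary $\mathcal D$-module. It is the minimal extension of a connection on $BwB$ whose monodromy along $H$ is given by $\gl$ modulo integral weights. The set $BwB$ is dense in $G_w$ and retracts onto a coset of $H$. By (\ref{eq:z}) and (a), the Riemann--Hilbert correspondence therefore takes this $\mathcal D$-module to $\cL_w$. (The de Rham and solution functors differ by $z\mapsto-z$, and we use the one that gives $z$.) So $CC(X)$ is a combination of the $[T_y]$, $y\in\cW$, and the multiplicity of $[T_y]$ is that of the conormal variety of $G_y$ in $CC(\cL_w)$.

Finally, $\mathcal X$ is generated by its global sections. Hence the associated variety $AV(X)$ is the union of the moment map images $\mu(T_y)$ of the terms of $CC(X)$; see \cite{BoBr}. The \emph{leading term cycle} $LTC(X)$ is the sum of the terms whose image has maximal dimension.

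\section{Orthogonal roots}

\subsection{}
Fix $y\in\cW$, and put
$$\Psi=\Psi(y)=\{\gamma\in\gD(\fp_+):y^{-1}\gamma>0\}.$$
This is the set of roots of $\fn\cap\fn^y$, where $\fn^y=\operatorname{Ad}(y)\fn$. The group $A=K\cap yBy^{-1}$ is the Borel subgroup of $K$ with roots $-\gD_c^+$, and it acts on $\fn\cap\fn^y=\fp_+\cap\fn^y$.

\begin{Def}
Let $\Psi_1=\Psi$. Inductively, let $S_k$ be the set of maximal elements of $\Psi_k$ for the usual order on roots, and let $\Psi_{k+1}$ be the set of roots in $\Psi_k$ orthogonal to $S_k$. Put $S=S(y)=\bigcup_kS_k$.
\end{Def}

By (\ref{eq:ip}), $S$ is strongly orthogonal. Suppose that $\gD$ is not simply laced. The long roots of $\fp_+$ are then the $2\eps_i$ in type $C$ and the $\eps_1\pm\eps_j$ in type $B$. In both cases half the sum and half the difference of two orthogonal ones are roots. So the long roots in $S$ are totally ordered, and we list them as
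$$\gb_1>\gb_2>\dots>\gb_r .$$
If $\gD$ is simply laced we set $r=0$. For $i<j$ put $\gamma_{ij}=\frac12(\gb_i+\gb_j)\in\Psi$. Since $\frac12(\gb_i-\gb_j)\in\gD_c^+$ and $y\in\cW$,
\begin{equation}\label{eq:order}
\tfrac12\,y^{-1}(\gb_j-\gb_i)\in\gD^+\qquad(i<j).
\end{equation}

\begin{Lem}\label{lem:roots}
{\upshape(i)} The vector $\xi=\sum_{\gb\in S}e_\gb$ has an open $A$-orbit in $\fn\cap\fn^y$.

{\upshape(ii)} The roots of $\fp_+$ in the span of $S$ are the elements of $S$ and the $\gamma_{ij}$.
\end{Lem}

Part (i) is \cite[Lemma 2.5]{Pa}. We include the short proof.

\begin{proof}
(i) The space $[\fh,\xi]$ contains $e_\gb$ for each $\gb\in S$. Let $\gamma\in\Psi\smallsetminus S$, and take the last $k$ with $\gamma\in\Psi_k$. Then $(\gamma,\gb)>0$ for some $\gb\in S_k$. So $\delta=\gb-\gamma$ is a compact root, and it is positive because $\gb$ is maximal in $\Psi_k$.

Suppose that $\gb'-\delta$ is a root for another $\gb'\in S$. Applying (\ref{eq:ip}) to the pairs $\gb-\delta,\gb'$ and $\gb'-\delta,\gb$ gives $(\delta,\gb')\leq0$ and $(\delta,\gb)\leq0$. By the root string property, $\gb+\delta$ and $\gb'+\delta$ are then roots of $\fp_+$. This gives the contradiction
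$$0\leq(\gb+\delta,\gb'-\delta)+(\gb'+\delta,\gb-\delta)=-2(\delta,\delta).$$
So $[e_{-\delta},\xi]$ is a nonzero multiple of $e_\gamma$. Therefore $[\fa,\xi]=\fn\cap\fn^y$.

(ii) Write such a root as $\gamma=\sum c_\gb\gb$. Then $c_\gb=\frac12\IP{\gamma}{\gb^\vee}\in\frac12\Z_{\geq0}$, and pairing with $\zeta$ gives $\sum c_\gb=1$. So either $\gamma\in S$, or $\gamma=\frac12(\gb+\gb')$ with $\gb\neq\gb'$. In the second case $|\gamma|^2=\frac14(|\gb|^2+|\gb'|^2)$, which forces $\gamma$ to be short and $\gb,\gb'$ to be long.
\end{proof}

\subsection{}\label{ss:psi}
For $I\subset S$ let $s_I=\prod_{\gb\in I}s_\gb$, and let $y_I$ be the element of $\cW$ in the coset $W_cs_Iy$. Then
\begin{equation}\label{eq:yI}
y_I^{-1}\zeta=y^{-1}\zeta-\sum_{\gb\in I}d_\gb\,y^{-1}\gb ,
\end{equation}
so the $y_I$ are distinct. Put $h(I)=\sum_{\gb\in I}d_\gb\operatorname{ht}(y^{-1}\gb)$, where $\operatorname{ht}$ is the height of a root.

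\begin{Def}\label{def:R}
$$R_z(y)=\begin{cases}
\{\gb_2,\gb_4,\gb_6,\dots\},&\text{if }z\in\Z,\\
\{\gb_1,\gb_3,\gb_5,\dots\},&\text{if }z\in\frac12+\Z\text{ and $\gD$ is not simply laced},\\
S(y),&\text{otherwise.}
\end{cases}$$
\end{Def}

Write $I_\gb=1$ if $\gb\in I$ and $I_\gb=0$ if not, and abbreviate $I_{\gb_j}$ to $I_j$. Define $\psi_I:S\to\C^\times$ by
\begin{equation}\label{eq:psi}
\psi_I(\gb)=\begin{cases}
t^{-I_i}\,(-1)^{(i-1)I_i+I_{i+1}+\dots+I_r},&\text{if }\gb=\gb_i,\\
t^{-d_\gb I_\gb},&\text{if }\gb\notin\{\gb_1,\dots,\gb_r\}.
\end{cases}
\end{equation}

\begin{Lem}\label{lem:classes}
For each $J\subset S$ there is exactly one $I\subset R_z(y)$ with $\psi_I=\psi_J$. If $J\neq I$, then $h(J)>h(I)$.
\end{Lem}

\begin{proof}
In the third case of Definition \ref{def:R}, $\psi_J$ determines $J$. Indeed, $\gb_i\in J$ exactly when $\psi_J(\gb_i)\neq\pm1$, and any other $\gb$ lies in $J$ exactly when $\psi_J(\gb)\neq1$.

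In the first two cases $t=(-1)^e$ with $e\in\{0,1\}$, and $R_z(y)=\{\gb_i:i\equiv e \bmod 2\}$. Here $\psi_J=1$ outside $\{\gb_1,\dots,\gb_r\}$, and
$$\psi_J(\gb_i)=\begin{cases}(-1)^{J_i+J_{i+1}+\dots+J_r},&i\equiv e,\\ (-1)^{J_{i+1}+\dots+J_r},&i\not\equiv e.\end{cases}$$
So knowing $\psi_J$ is equivalent to knowing the parities of $J_i+J_{i+1}$ for all $i\equiv e$ with $1\leq i\leq r$, where $J_{r+1}=0$. The required $I$ consists of the $\gb_i$, $i\equiv e$, for which this parity is odd. The set $J$ is obtained from $I$ by replacing some $\gb_i$ by $\gb_{i+1}$ and adding further roots. Each of these changes increases $h$, the first by (\ref{eq:order}).
\end{proof}

\section{A lemma on critical points}\label{sec:lemma}

In this section $A$ is any connected algebraic group acting linearly on a vector space $V$. We assume that its image contains the scalars, and that some $\xi\in V^*$ has an open orbit $\Omega$. Then $\fa\cdot\eta=V^*$ for $\eta\in\Omega$. Hence for $\eta\in\Omega$ and $\nu\in\fa^*$ the linear system
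\begin{equation}\label{eq:lin}
\eta(u\cdot v)=\nu(u)\quad\text{for all }u\in\fa
\end{equation}
has at most one solution $v\in V$.

\subsection{The Fourier transform}\label{ss:fourier}
The Fourier--Sato transform $F\mapsto F^\wedge[\dim V]$ is an exact equivalence between the categories of $\C^\times$-conic perverse sheaves on $V$ and on $V^*$. It preserves characteristic cycles under the identification $T^*V=V\times V^*=T^*V^*$. See \cite[\S3.7, Thm.~5.5.5, Prop.~10.3.18, Exer.~IX.7]{KS}, and also \cite[\S1]{Br}.

Let $F$ be a perverse sheaf on $V$ that is locally constant along $A$-orbits. Its characteristic cycle lies in $\{(v,\eta):\eta(\fa\cdot v)=0\}$, which meets $V\times\Omega$ only in $\{0\}\times\Omega$. So $\Phi(F):=F^\wedge|_\Omega$ is a local system, the \emph{Morse local system} of $F$ at $0$. It has the following properties.
\begin{enumerate}
\item[(a)] $\Phi$ is exact, and the rank of $\Phi(F)$ is the multiplicity of $T_0^*V$ in $CC(F)$.
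\item[(b)] If $F$ is simple and $\Phi(F)\neq0$, then $\Phi(F)$ determines $F$. Indeed, the transform of $F$ is simple, so it is the minimal extension of $\Phi(F)[\dim V]$.
\item[(c)] The stalk of $F^\wedge$ at $\eta$ is $R\Gamma(V,\{\operatorname{Re}\eta<0\};F)$. Put $\Pi_\eta=\{\eta=-1\}$. If $F_0=0$ and $\eta\in\Omega$, it follows by conicity that $\Phi(F)_\eta=H^{-1}(\Pi_\eta,F)$, and that the other cohomology groups of $\Pi_\eta$ with coefficients in $F$ vanish.
\end{enumerate}

\subsection{Critical points}
We need Ginzburg's formula \cite[Thm.~3.2]{Gi}; see also \cite[\S3]{SV}. Let $f$ be a regular function on a smooth variety, let $j$ be the inclusion of $\{f\neq0\}$, and let $F$ be a perverse sheaf on that set. Then
$$CC(j_!F)=CC(j_*F)=\lim_{s\to0}\big(CC(F)+s\,d\log f\big).$$
The limit is the fiber at $s=0$, taken as a cycle, of the closure of the family.

Let $f$ be a polynomial on $V$, and let $Z$ be a smooth irreducible $A$-stable closed subvariety of $\{f\neq0\}$. Assume that $f(a\cdot v)=\nu(a)f(v)$ on $Z$, for a character $\nu$ of $A$. Call $v\in Z$ \emph{critical} if $\xi-d\log f$ vanishes on the tangent space $\Tan_vZ$. Below, $\chi$ denotes the Euler characteristic.

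\begin{Lem}\label{lem:crit}
There is at most one critical point. Let $F$ be the extension by zero of $f^z[\dim Z]$ from $Z$ to $V$. The rank $m$ of $\Phi(F)$ is $1$ if there is a critical point, and $0$ if there is none. If $0\notin Z$, then $\chi(Z\cap\Pi_\xi)=(-1)^{\dim Z-1}m$.
\end{Lem}

\begin{proof}
By Ginzburg's formula, $CC(F)$ is the limit of the smooth $A$-stable varieties
$$\Lambda_s=\{(v,\eta):v\in Z,\ \eta=s\,d\log f\text{ on }\Tan_vZ\}.$$
If $(v,\eta)\in\Lambda_1$, then $v$ solves (\ref{eq:lin}). So at most one point of $\Lambda_1$ lies over each $\eta\in\Omega$. This proves the first statement. Note also that $\Lambda_s$ is obtained from $\Lambda_1$ by multiplying $\eta$ by $s$, and that $\Omega$ is stable under scalars.

If there is no critical point, then no $\Lambda_s$ with $s\neq0$ meets the open set $V\times\Omega$. Neither does the limit, so $m=0$.

Otherwise $\Lambda_1\cap(V\times\Omega)$ is the graph of an $A$-equivariant morphism $\varphi:\Omega\to V$. Equivariance under scalars gives $\varphi(\eta/s)=s\varphi(\eta)$, so $\Lambda_s\cap(V\times\Omega)$ is the graph of $s\varphi$. The limit of these graphs is $\{0\}\times\Omega$ with multiplicity one. So $m=1$.

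The last statement follows from \S\ref{ss:fourier}(c).
\end{proof}

\section{Normal slices and standard modules}

\subsection{Normal slices}\label{ss:slice}
We return to a fixed $y\in\cW$ and the notation of Section 2. Let
$$V=\spa\{e_{-\gamma}:\gamma\in\Psi\}\simeq\fp_-/(\fp_-\cap\fn^y).$$
The group $A=K\cap yBy^{-1}$ acts on this quotient, and the center of $K$ acts by all scalars. The dual $V^*=\fn\cap\fn^y$ is the conormal space of $Z_y$ at $y\cdot\fb$. By Lemma \ref{lem:roots}, Section \ref{sec:lemma} applies with $\xi=\sum_{\gb\in S}e_\gb$.

Choose a representative $\dot y\in G$ of $y$. Define $\iota:V\to G$ by $\iota(v)=\exp(v)\dot y$, and put $Y_w=\iota^{-1}(G_w)$. Let $N^-$ be opposite to $N$, and let $N_y=N\cap yN^-y^{-1}$. Since $\exp V=N^-\cap yN^-y^{-1}$, the map
$$N_yH\times V\times N\to G,\qquad(p,v,n)\mapsto p\,\iota(v)\,n,$$
is an isomorphism onto the open set $\dot yN^-B$. Now $N_yH\subset P$. So on this open set $G_w$ is $N_yH\times Y_w\times N$, and each object of $\mathcal C_z$ is the external product of its restriction to $V$ with a local system of rank one.

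It follows that $Y_w$ is smooth and irreducible or empty, and that $Y_y=\{0\}$. It also follows that $\iota^*$, suitably shifted, is exact on $\mathcal C_z$. Write $M_w$ and $L_w$ for the images of $\cM_w$ and $\cL_w$, and put $f=f_w\circ\iota$. Then $M_w$ is the extension by zero of $f^z[\dim Y_w]$, and $L_w$ is zero or simple with support $\overline{Y_w}$. By \S\ref{ss:cc}, if $X$ has support $Z_w$ and twist $z$, then
\begin{equation}\label{eq:mult}
\text{the multiplicity of $[T_y]$ in $CC(X)$ is the rank of }\Phi(L_w).
\end{equation}
We call $\Phi(L_w)$ the Morse local system of $X$ along $T_y$.

For $a\in A$ we have $a\,\iota(v)\in\iota(a\cdot v)N\,\dot y^{-1}a\dot y$. So $Y_w$ is $A$-stable. By \S\ref{ss:cc}(a) and (c), $Y_w$ is closed in $\{f\neq0\}$, and $f|_{Y_w}$ is semi-invariant of weight
\begin{equation}\label{eq:nu}
\nu=yw^{-1}\zeta-\zeta .
\end{equation}

Let $D\subset H$ be the intersection of the kernels of the roots in $S$. It fixes $\xi$, and it contains the elements $\sigma_\gb=\exp(\pi i\gb^\vee)$, $\gb\in S$, whose squares are $1$.

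\begin{Lem}\label{lem:fixed}
We have $V^D=\spa\{e_{-\gb}:\gb\in S\}$. If $v=\sum_{\gb\in I}c_\gb e_{-\gb}$ with all $c_\gb\neq0$, then $\iota(v)\in p\,s_Iy\,B$ for some $p\in P$ commuting with $D$. In particular $v\in Y_{y_I}$.
\end{Lem}

\begin{proof}
A root that is trivial on $D$ lies in the span of $S$. Since $\gamma_{ij}(\sigma_{\gb_i})=-1$, the first statement follows from Lemma \ref{lem:roots}(ii).

The subgroups $SL(2)$ of the roots in $S$ commute with one another. Let $U_\gb=\exp(\C e_\gb)$. In $SL(2)$ one has $\exp(ce_{-\gb})\in U_\gb\,s_\gb\,\gb^\vee(\C^\times)\,U_\gb$ for $c\neq0$. Also $U_\gb\dot y\subset\dot yN$, as $y^{-1}\gb>0$. This gives the second statement, with $p\in\prod_{\gb\in I}U_\gb$.
\end{proof}

\begin{Lem}\label{lem:pi1}
The group $\pi_1(\Omega,\xi)$ is free abelian on the loops
$$\ell_\gb(\theta)=\exp(\pi i\theta\gb^\vee)\cdot\xi,\qquad0\leq\theta\leq1,\quad\gb\in S.$$
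\end{Lem}

\begin{proof}
Regard the roots in $S$ as characters of $A$. By strong orthogonality, $v=e_{-\gb}$ solves (\ref{eq:lin}) for $\eta=\xi$ and $\nu=-\gb$. The solution is unique, so it is fixed by the stabilizer $A_\xi$. Hence $\gb$ is trivial on $A_\xi$.

Therefore $a\cdot\xi\mapsto(\gb(a))_{\gb\in S}$ is a well-defined equivariant map of $\Omega$ onto $(\C^\times)^S$. Its fibers are orbits of the unipotent radical of $A$, so they are affine spaces. The loops $\ell_\gb$ map to the standard generators.
\end{proof}

We may thus identify a local system of rank one on $\Omega$ with the function $S\to\C^\times$ that gives its monodromy along the $\ell_\gb$.

\subsection{Standard modules}

\begin{Prop}\label{prop:std}
If $w=y_I$ for some $I\subset S$, then $\Phi(M_w)$ has rank one and monodromy $\psi_I$. For all other $w\in\cW$, $\Phi(M_w)=0$.
\end{Prop}

\begin{proof}
Write $Y=Y_w$, which we may assume nonempty. The one-form $\xi-d\log f$ on $Y$ is $D$-invariant. Let $E$ be a closed subgroup of $D$. Then $Y^E$ is smooth, and an $E$-invariant covector at $v\in Y^E$ vanishes if it vanishes on $(\Tan_vY)^E=\Tan_v(Y^E)$. So
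\begin{equation}\label{eq:sym}
\text{the critical points of $Y^E$ are the $E$-fixed critical points of $Y$.}
\end{equation}

\noindent{\bf Step 1. The rank.}
A critical point of $Y$ is unique, hence fixed by $D$. By Lemma \ref{lem:fixed}, one can exist only if $w=y_I$ for some $I$.

Conversely let $w=y_I$. By Lemma \ref{lem:fixed}, $Y^D$ is the torus of all $\sum_{\gb\in I}c_\gb e_{-\gb}$ with $c_\gb\neq0$. By (\ref{eq:yI}) and (\ref{eq:nu}), $\nu=-\sum_{\gb\in I}d_\gb\gb$. So on this torus $f$ is a constant multiple of $\prod c_\gb^{d_\gb}$, while $\xi=\sum c_\gb$. Thus
$$v=\sum_{\gb\in I}d_\gb e_{-\gb}$$
is critical on $Y^D$, and hence on $Y$. Lemma \ref{lem:crit} now gives the statements about the rank.

If $I=\emptyset$, then $M_w$ is supported at $0$ and the monodromy is trivial. From now on $I\neq\emptyset$, so $0\notin Y$. Put $\Pi=\Pi_\xi$.

\noindent{\bf Step 2. Fixed points.}
For a closed subgroup $E\subset D$ put $m_E=\dim(\Tan_vY)^E$. The identity component of the centralizer of $E$ in $A$ contains $H$ and acts on $V^E$. Taking $E$-invariants in $\fa\cdot\xi=V^*$ shows that $\xi$ has an open orbit in $(V^E)^*$. So Lemma \ref{lem:crit} applies to each component of $Y^E$. By (\ref{eq:sym}), only the component through $v$ has a critical point. Therefore
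\begin{equation}\label{eq:euler}
\chi(Y^E\cap\Pi)=(-1)^{m_E-1}.
\end{equation}

\noindent{\bf Step 3. Reduction to a sign.}
Fix $\gb\in S$. Put $a_\theta=\exp(\pi i\theta\gb^\vee)$ and $\sigma=a_1=\sigma_\gb$. The element $a_\theta$ carries $\Pi$ to $\Pi_{\ell_\gb(\theta)}$, and on $Y$ we have
$$f\circ a_\theta=e^{-2\pi i\theta d_\gb I_\gb}f .$$
In particular $f\circ\sigma=f$. So $\sigma$ acts on the local system $f^z$, trivially on the stalks at its fixed points. It then acts on the line $H^{-1}(\Pi,M_w)$ by a sign $\varepsilon$. Parallel transport in $f^z$ along the paths $\theta\mapsto a_\theta v'$, $v'\in Y$, differs from this action by the factor $t^{-d_\gb I_\gb}$. By \S\ref{ss:fourier}(c), the monodromy along $\ell_\gb$ is $t^{-d_\gb I_\gb}\varepsilon$.

The cohomology $H^*(\Pi,M_w)$ is concentrated in degree $-1$. The Lefschetz formula for the involution $\sigma$ therefore gives $\varepsilon=\chi(Y^\sigma\cap\Pi)/\chi(Y\cap\Pi)$. An Euler characteristic is unchanged on passing to the fixed points of a torus, so we may pass to the fixed points of the identity component $D^\circ$. With (\ref{eq:euler}) this gives
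\begin{equation}\label{eq:eps}
\varepsilon=(-1)^{m_{D^\circ}-m_{\langle\sigma\rangle D^\circ}}=\det\big(\sigma\,|\,(\Tan_vY)^{D^\circ}\big).
\end{equation}

\noindent{\bf Step 4. The sign.}
By Lemma \ref{lem:roots}(ii), the weights of $V^{D^\circ}$ are the negatives of the roots in $S$ and of the $\gamma_{ij}$. The roots in $S$ are trivial on $\sigma$.

The quotient $V/\Tan_vY$ is the normal space of the $P$-orbit through $\iota(v)\cdot\fb$. By Lemma \ref{lem:fixed} it is isomorphic, as a $D$-module, to the normal space at $s_Iy\cdot\fb$. The latter has the weights $-\gamma$ with $\gamma\in\gD(\fp_+)$ and $y^{-1}s_I\gamma>0$. For $i<j$,
$$y^{-1}s_I\gamma_{ij}=\tfrac12\,y^{-1}\big((-1)^{I_i}\gb_i+(-1)^{I_j}\gb_j\big).$$
By (\ref{eq:order}), this is positive exactly when $I_j=0$. So (\ref{eq:eps}) becomes
$$\varepsilon=\prod_{i<j,\ I_j=1}\gamma_{ij}(\sigma_\gb).$$
Now $\gamma_{ij}(\sigma_\gb)$ is $-1$ if $\gb\in\{\gb_i,\gb_j\}$ and is $1$ otherwise. Thus $\varepsilon$ is the sign in (\ref{eq:psi}).
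\end{proof}

\section{Characteristic cycles}

\subsection{}
We can now pass from standard modules to irreducible ones. Recall $y_I$, $R_z(y)$ and $\psi_I$ from \S\ref{ss:psi}.

\begin{Thm}\label{thm:main}
Let $X$ be any irreducible highest weight Harish-Chandra module for a simple group of hermitian type. Let $Z_w$ be its support and $z$ its twist. Then
$$CC(X)=\sum_y\,[T_y],$$
where $y$ runs over the elements of $\cW$ such that $w=y_I$ for some $I\subset R_z(y)$. The Morse local system of $X$ along such a $T_y$ has rank one and monodromy $\psi_I$. For fixed $y$ and $z$, it determines $w$.
\end{Thm}

\begin{proof}
Fix $y$. For each $x\in\cW$, $\Phi(L_x)$ is a quotient of $\Phi(M_x)$. By Proposition \ref{prop:std}, if it is nonzero then $x=y_J$ for some $J\subset S$ and $\Phi(L_x)=\psi_J$.

Let $I\subset R_z(y)$. Since $\Phi(M_{y_I})=\psi_I$, some composition factor $\cL_x$ of $\cM_{y_I}$ has $\Phi(L_x)=\psi_I$. Then $x=y_J$ with $\psi_J=\psi_I$, and $G_x\subset\overline{G_{y_I}}$. If $J\neq I$, then \S\ref{ss:cc}(b) and (\ref{eq:yI}) give $h(J)<h(I)$, contrary to Lemma \ref{lem:classes}. Hence $\Phi(L_{y_I})=\psi_I$.

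Now let $J\not\subset R_z(y)$, and take $I\subset R_z(y)$ with $\psi_I=\psi_J$. If $\Phi(L_{y_J})$ were nonzero, it would be isomorphic to $\Phi(L_{y_I})$. By \S\ref{ss:fourier}(b), the simple sheaves $L_{y_J}$ and $L_{y_I}$ would then be isomorphic. But they have different supports. So $\Phi(L_{y_J})=0$.

The formula follows from (\ref{eq:mult}). The last statement holds because the $\psi_I$, $I\subset R_z(y)$, are distinct.
\end{proof}

If $\gD$ is simply laced and $z\in\Z$, then $R_z(y)$ is empty and $CC(X)=[T_w]$, as in \cite{Z}.

\begin{Rem}
By the theorem, $\cL_y$ is the only simple object of $\mathcal C_z$ whose Morse local system along $T_y$ is trivial of rank one. So $\cL_y$ occurs in $\cM_w$ once if $w=y_I$ with $\psi_I=1$, and does not occur otherwise. This recovers the fact that these generalized Verma modules are multiplicity free at regular infinitesimal character; compare \cite{BC}, \cite{ES}.
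\end{Rem}

\subsection{The symplectic group and its covers}
Let $\fg=\mathfrak{sp}(2n)$, so $\zeta=\eps_1+\dots+\eps_n$. The linear group $Sp(2n,\R)$ corresponds to $z\in\Z$, and genuine representations of the metaplectic group to $z\in\frac12+\Z$.

Following \cite[\S2.2]{BZ}, label $w\in\cW$ by its clan $c=(c_1\dots c_n)$. Here $c_p$ is $+$ if the $p$-th coordinate of $w^{-1}\zeta$ is $1$, and is a natural number, of no particular value, if that coordinate is $-1$. Read each $+$ as an opening bracket and each number as a closing bracket, and match brackets in the usual way. Call a matched pair an \emph{arc}.

Let $y$ have clan $b$. The set $y^{-1}\Psi(y)$ consists of the $\eps_i+\eps_j$ with $b_i=b_j=+$, and the $\eps_i-\eps_j$ with $i<j$, $b_i=+$ and $b_j$ a number. The maximal elements of $\Psi(y)$ correspond to the simple roots in this list. These are the $\eps_i-\eps_{i+1}$ for which $(i,i+1)$ is an arc, together with $2\eps_n$ if $b_n=+$. The roots in the list orthogonal to one of them are those not involving its positions, so the construction repeats on a shorter clan. We conclude that
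$$y^{-1}S(y)=\{\eps_i-\eps_j:(i,j)\text{ an arc of }b\}\cup\{2\eps_p:b_p\text{ an unmatched }+\}.$$

By (\ref{eq:yI}), the clan of $y_I$ is obtained by interchanging the ends of the arcs in $I$ and replacing the unmatched $+$'s in $I$ by numbers. By (\ref{eq:order}), $\gb_i$ belongs to the $i$-th unmatched $+$ from the right. If this is in position $p$, the later entries are $i-1$ unmatched $+$'s and some arcs. So $i\equiv n-p+1\bmod2$, and for $2z\in\Z$,
\begin{equation}\label{eq:parity}
\gb_i\in R_z(y)\iff n-p+2z\text{ is odd}.
\end{equation}

For $2z\in\Z$, call a position $p$ of a clan $c$ \emph{free} if $c_p$ is a number, $n-p+2z$ is odd, and the clan $(c_{p+1}\dots c_n)$ has no unmatched number. Let $\Fr(c)$ be the set of free positions. Let $c^J$ be $c$ with the entries in the positions $J$ replaced by $+$'s.

\begin{Cor}\label{cor:sp}
Let $X$ have twist $z$ and support with clan $c$.
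\begin{enumerate}
\item If $2z\in\Z$, then $CC(X)=\sum_{J\subset\Fr(c)}[T_{c^J}]$.
\item If $2z\notin\Z$, then $CC(X)=\sum[T_b]$. The sum is over the clans $b$ that become $c$ on interchanging the ends of some arcs and replacing some unmatched $+$'s by numbers.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (2) restates the theorem. For (1), let $J$ be a set of positions $p$ with $c_p$ a number and $n-p+2z$ odd, and put $b=c^J$. By (\ref{eq:parity}) we must show that $J\subset\Fr(c)$ if and only if each $b_p$, $p\in J$, is unmatched.

Let $s_c(p,q)$ be the number of $+$'s minus the number of natural numbers among $c_{p+1},\dots,c_q$. A position $p\in J$ is free when $s_c(p,q)\geq0$ for all $q\geq p$. It is unmatched in $b$ when $s_b(p,q)\geq0$ for all $q\geq p$. Since $s_b\geq s_c$, one implication is clear.

For the other we use downward induction on $p\in J$. If $p$ is the last element, then $s_c(p,q)=s_b(p,q)$ for all $q$. Otherwise let $p'$ be the next element. For $q<p'$ we have $s_c(p,q)=s_b(p,q)\geq0$. As $p'-p$ is even, $s_c(p,p'-1)$ is odd, so it is at least $1$. Hence $s_c(p,p')\geq0$. For $q>p'$ it follows that $s_c(p,q)\geq s_c(p',q)\geq0$.
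\end{proof}

Let $\cO_k\subset\fp_+$ be the orbit of symmetric matrices of rank $k$. Let $k(b)$ be $n$ minus the number of unmatched numbers in $b$. This is the rank of $\xi$, so $\mu(T_b)=\overline{K\cdot\xi}=\overline{\cO}_{k(b)}$.

For $2z\in\Z$, the first position of $c=(1\,c')$ is free exactly when $n+2z$ is even and $k(c')=n-1$. So for $z\in\Z$, Corollary \ref{cor:sp}(1) is the solution of the recursion in the main theorem of \cite{BZ}. For the metaplectic group the same recursion holds, with the extra terms appearing for odd $n$ instead of even $n$.

\begin{Cor}
Let $X$ be as in Corollary \ref{cor:sp}, with $2z\in\Z$, and put $k=k(c)$. Suppose that $k<n$ and $k+2z$ is odd. Then the position $q$ of the last unmatched number of $c$ is free, and
$$AV(X)=\overline{\cO}_{k+1},\qquad LTC(X)=\sum_{q\in J\subset\Fr(c)}[T_{c^J}].$$
In all other cases $AV(X)=\overline{\cO}_k$ and $LTC(X)=CC(X)$.
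\end{Cor}

\begin{proof}
The minimum of $s_c(0,\cdot)$ is $k-n$. Let $q$ be the first place where it is attained. This is the position of the last unmatched number if $k<n$, and is $0$ if $k=n$. We have $q\equiv n-k\bmod2$, so $q$ is a free position exactly when $k<n$ and $k+2z$ is odd. No free position precedes $q$.

Passing from $c$ to $c^J$ adds $2$ to $s_c(0,q')$ for each $p\in J$ with $p\leq q'$. So the minimum is unchanged if $q\notin J$. If $q\in J$, it rises by exactly one and is attained at $q-1$. Thus $k(c^J)$ is $k$ or $k+1$ accordingly.
\end{proof}

The associated variety was known from \cite{BHXZ}.

\subsection{Examples}
The table lists, for $n=3$, the clans $b\neq c$ for which $[T_b]$ occurs in the characteristic cycle of a module with support $c$. Its first column agrees with the table for $Sp(6,\R)$ in \cite{BZ}.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$c$ & $z\in\Z$ & $z\in\frac12+\Z$ & $2z\notin\Z$\\
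\hline\hline
+++ & & & \\
++1 & & +++ & +++\\
+1+ & +++ & & ++1, +++\\
1++ & & +++ & +1+, +++\\
+12 & & +1+ & +1+, +++\\
1+2 & & 1++, ++1, +++ & +12, 1++, +1+, ++1, +++\\
12+ & 1++ & & 1+2, 1++, ++1, +++\\
123 & & 12+ & 12+, 1++, +++\\
\hline
\end{tabular}
\end{center}

For any $n$, localize the two halves of the Weil representation at $\gl=(n-\frac12,\dots,\frac32,\frac12)$. The even half has clan $c=(1\,2\dots n)$ and characteristic cycle $[T_c]+[T_b]$, where $b$ is $c$ with its last entry replaced by $+$. The odd half has clan $b$ and characteristic cycle $[T_b]$.

Finally consider $\mathfrak{so}(2,2n-1)$. Here $\gD(\fp_+)$ is a chain, and $\cW=\{y_0,\dots,y_{2n-1}\}$ with $\#\Psi(y_m)=m$. The set $S(y_m)$ consists of one long root if $0<m<n$, one short root if $m=n$, and two long roots if $m>n$. Reflection in the largest of them leads to $y_{m-1}$. For $m>n$, reflection in $\gb_2$ leads to $y_{2n-m}$, and reflection in both roots to $y_{2n-m-1}$. So a module with support $Z_{y_m}$ and $2z\in\Z$ has
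$$CC(X)=\begin{cases}
[T_{y_m}]+[T_{y_{2n-m}}],&z\in\Z,\ 0<m<n,\\
[T_{y_m}]+[T_{y_{m+1}}],&z\in\frac12+\Z,\ m\neq n-1,\,2n-1,\\
[T_{y_m}],&\text{otherwise.}
\end{cases}$$
For $z\in\Z$ this is the characteristic cycle found in \cite{Z}.

\end{document}
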